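\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\zb}{\bar z}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[B\"acklund transformation from a rational section]
{Constrained Willmore surfaces:\\ B\"acklund transformation from a single rational section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Quintino's theorem that B\"acklund transforms of
constrained Willmore surfaces in the $n$-sphere are constrained Willmore. The
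transform is obtained in closed form from the kernel of a skew-symmetric
$3\times3$ matrix, and its properties follow from Liouville's theorem. The
argument uses no simple factors, no permutability lemma and no determinant
condition. It also yields the permutability with spectral deformation, the
preservation of conserved quantities and of constant mean curvature, and the
identification of Darboux transforms in $4$-space with B\"acklund transforms.
\end{abstract}

\maketitle

\section*{Introduction}

Critical points of the total squared mean curvature were studied in the 1920s
by G.~Thomsen \cite{Th} and W.~Blaschke \cite{Bl}, and owe their name to the
later work of T.~Willmore \cite{Wi}. Allowing only infinitesimally conformal
variations gives the \emph{constrained Willmore surfaces} \cite{BoPP}, a
M\"obius invariant class that contains the constant mean curvature (CMC)
surfaces of $3$-dimensional space-forms. F.~Burstall, F.~Pedit and U.~Pinkall
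\cite{BuPP} found a spectral deformation of these surfaces, which F.~Burstall
and D.~Calderbank \cite{BC} encoded in a family $d^\lambda$ of flat connections.

\'A.~Quintino \cite{Q} built a transformation theory on this family. Its central
theorem is that a $d^\alpha$-parallel null line, with $|\alpha|\neq0,1$,
determines a new constrained Willmore surface, the \emph{B\"acklund transform},
provided that the result immerses. Three further results accompany it. The
transformation permutes with spectral deformation; for suitable parameters it
preserves conserved quantities, hence CMC surfaces; and in $4$-space it includes
the Darboux transformation defined by a Riccati equation. We reprove all four.

The proof in \cite{Q} adapts the dressing method of K.~Uhlenbeck \cite{U} and
C.-L.~Terng and K.~Uhlenbeck \cite{TU}, and starts from a gauge transformation.
This is a product of two simple factors, which exist under non-degeneracy
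conditions on the parameters. Its reality comes from a permutability identity
between the factors. The new surface is recovered from the two rulings of a
quadric, through a determinant condition on the gauge, and its properties from
formulae for the coefficients of the gauged connections. The simplest earlier
proof known to us, by F.~Burstall and \'A.~Quintino \cite{BQ}, also starts from
the gauge, and retains the simple factors, the rulings and the coefficient
formulae. A later account of the theory is the monograph \cite{Qb}.

We proceed in the opposite order and write down the surface first. Let $\sigma$
be a lift of the given surface to the light-cone. We look for a vector
$s(\lambda)$, rational in $\lambda$, with poles of a prescribed form at
$\pm\alpha,\pm1/\bar\alpha$, and with $s(0)\in\la\sigma,\sigma_{\zb}\ra$ and
$s(\infty)\in\la\sigma,\sigma_z\ra$. These conditions reduce to three linear
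equations in three unknowns, with a skew-symmetric matrix. So a solution always
exists, and it is visibly real. The transform is spanned by $s(1)$, and the gauge
appears afterwards, from a dimension count and the signature of $\R^{n+1,1}$.

The general method is classical. Specifying a wave function by its poles and
arguing by Liouville's theorem goes back to V.~Zakharov and A.~Shabat \cite{ZS}
and I.~Krichever \cite{Kr}. Working with the space of functions having those
poles, rather than with a factorization, is the Grassmannian viewpoint of
G.~Segal and G.~Wilson \cite{SW}. Our formula has the shape of the superposition
formula for Moutard transformations \cite{AN}. In $4$-space, the untwisting gauge
and the passage from the Riccati equation to parallel subbundles are taken from
\cite{Q,BQ}; K.~Leschke \cite{Le} gives related explicit quaternionic formulae.
What we believe to be new is the following:
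\begin{itemize}
\item Theorem \ref{main} and Lemma \ref{formula} (a closed formula for the
transform in any codimension, with no non-degeneracy condition on the parameters);
\item Proposition \ref{key} (the derivation of the gauge, and of the constrained
Willmore condition, from the section $s$);
\item Section \ref{four} (a Darboux transform is identified by exhibiting its
section $s$, with no need for a separate untwisted B\"acklund transformation).
\end{itemize}

We quote three standard descriptions, none of which concerns transformations:
constrained Willmore surfaces by flat connections, CMC surfaces by conserved
quantities, and surfaces in $4$-space by quaternions. Each is stated where it is
needed, and only the first enters the proof of Theorem \ref{main}. All
constructions are local, so we work on a simply connected coordinate domain.

\section{Constrained Willmore surfaces and flat connections}

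This section fixes notation and records how to recognize the family of flat
connections of a surface. The spectral deformation follows at once.

Let $M$ be a Riemann surface with holomorphic coordinate $z$, and let $n\geq3$.
The trivial bundle with fibre $\C^{n+2}=(\R^{n+1,1})^\C$ carries the complex
bilinear product $(\,,\,)$ and the trivial connection $d$. Bivectors act by
$(a\wedge b)c=(c,a)b-(c,b)a$. A conformal immersion of $M$ into $S^n$ is a real
null line bundle $\Lambda=\la\sigma\ra$ with
$(\sigma_z,\sigma_z)=0<(\sigma_z,\sigma_{\zb})$. Set
\[
\Lambda^{1,0}=\la\sigma,\sigma_z\ra,\qquad
\Lambda^{0,1}=\la\sigma,\sigma_{\zb}\ra,\qquad
V=\la\sigma,\sigma_z,\sigma_{\zb},\sigma_{z\zb}\ra .
\]
The \emph{central sphere congruence} $V$ has signature $(3,1)$, and
$\Lambda^{1,0},\Lambda^{0,1}$ are maximal isotropic in it. Write
$y=y^\top+y^\perp$ according to $V\oplus V^\perp$, and $\rho y=y^\top-y^\perp$.
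Split $d=\cD+\cN$, where $\cD$ preserves $V$ and $V^\perp$ and $\cN$ interchanges
them. A subscript $z$ on a connection or a form denotes evaluation on
$\partial/\partial z$. Then
\begin{equation}\label{basic}
\cN_z\Lambda^{0,1}=0,\qquad \cN_zV^\perp\subset\Lambda^{0,1},\qquad
\cD_{\zb}\,\Gamma(\Lambda^{0,1})\subset\Gamma(\Lambda^{0,1}).
\end{equation}
The first holds by the definition of $V$, and the second by skew-symmetry. For
the third, if $\eta\in\Gamma(\Lambda^{0,1})$, then $\cD_{\zb}\eta$ is orthogonal
to both $\eta$ and $\sigma$.

A \emph{multiplier} is a real $1$-form $q$, with $q_z\in\wedge^2\Lambda^{0,1}$,
such that the metric connection
\begin{equation}\label{family}
d^\lambda=\cD+\lambda^{-1}\cN^{1,0}+\lambda\cN^{0,1}
+(\lambda^{-2}-1)q^{1,0}+(\lambda^{2}-1)q^{0,1}
\end{equation}
is flat for all $\lambda\in\C\setminus\{0\}$. By \cite{BC} (see also
\cite[\S1]{BQ}, where $\lambda$ is inverted), \emph{$\Lambda$ is constrained
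Willmore if and only if it has a multiplier, and Willmore if and only if $0$ is a
multiplier}. For non-compact $M$ this is the definition. Note that
\begin{equation}\label{sym}
d^1=d,\qquad \rho\circ d^\lambda\circ\rho=d^{-\lambda},\qquad
\overline{d^\lambda}=d^{1/\bar\lambda}.
\end{equation}
Being a multiple of $\sigma\wedge\sigma_{\zb}$, the map $q_z$ has image in
$\Lambda^{0,1}$ and kills $\Lambda^{0,1}\oplus V^\perp$. Similarly,
$q_{\zb}\Lambda^{0,1}\subset\Lambda$. The \emph{quadratic differential}
$\theta\,dz^2$ of $q$ is defined by $q_z\sigma_z=\theta\sigma$, and it determines
$q$. Since $(\sigma,\sigma_{z\zb})=-(\sigma_z,\sigma_{\zb})$, we also have
$q_z\sigma_{z\zb}=\theta\sigma_{\zb}$, so that
\begin{equation}\label{theta}
q_z\cD_z\eta=\theta\eta\quad\text{for all }\eta\in\Gamma(\Lambda^{0,1}).
\end{equation}

\begin{lem}\label{recognize}
Let $\Lambda$ be a conformal immersion and let $\sum_{k=-2}^2\lambda^kA_k$ be a
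family of flat metric connections satisfying \eqref{sym}. Suppose that
$A_{-1},A_{-2}$ have type $(1,0)$ and that $A_{-2}$ takes values in
$\wedge^2\Lambda^{0,1}$. Then $q=A_{-2}+A_2$ is a multiplier, and the family is
\eqref{family}.
\end{lem}

\begin{proof}
By \eqref{sym}, $A_k=\overline{A_{-k}}$, the even coefficients preserve $V$ and
$V^\perp$, and the odd ones interchange them. Setting $\lambda=1$ gives
$\cD=A_0+q$ and $\cN=A_{-1}+A_1$. Now separate types.
\end{proof}

From now on, $\Lambda$ is constrained Willmore with multiplier $q$. For
$\mu\in S^1$, choose a real orthogonal gauge $\Phi$ with
$\Phi\circ d^\mu\circ\Phi^{-1}=d$. The \emph{spectral deformation} of parameter
$\mu$ is $\Lambda_\mu=\Phi\Lambda$, defined up to a M\"obius transformation.

\begin{cor}[\cite{BuPP,BC}]\label{spectral}
$\Lambda_\mu$ is constrained Willmore, with family
$\Phi\circ d^{\lambda\mu}\circ\Phi^{-1}$ and quadratic differential
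$\mu^{-2}\theta\,dz^2$.
\end{cor}

\begin{proof}
We have $d^\mu\sigma=d\sigma$ and $d^\mu_z\sigma_{\zb}=\sigma_{z\zb}$. So $\Phi$
maps $\sigma,\sigma_z,\sigma_{\zb},\sigma_{z\zb}$ to the corresponding
derivatives of $\Phi\sigma$, and Lemma \ref{recognize} applies.
\end{proof}

\section{B\"acklund transformation}

Here we state and prove the main theorem, and then check that our transform is
the one defined in \cite{Q}.

Fix $\alpha\in\C$ with $|\alpha|\neq0,1$, and a nowhere zero null section $\ell$
with $d^\alpha\ell=0$. As $d^\alpha$ is flat, every parallel null line bundle is
spanned by such a section. Set
\[
K=\frac{\sigma_{\zb}\wedge\sigma_z}{(\sigma_z,\sigma_{\zb})},\qquad
\Omega=\frac{(1+|\alpha|^4)(\ell^\top,\bar\ell^\top)
+2|\alpha|^2(\ell^\perp,\bar\ell^\perp)}{1-|\alpha|^4}+(K\ell,\bar\ell).
\]
Thus $K$ is skew-symmetric, $\bar K=-K$, and $\Omega$ is real. Moreover, $K$
multiplies $\sigma_z,\sigma,\sigma_{\zb}$ by $1,0,-1$, respectively.

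\begin{thm}\label{main}
The real section
\begin{equation}\label{closed}
\sigma^*=\Omega\,\sigma-2\operatorname{Re}\left[(\sigma,\bar\ell)
\left(\frac{(1+\alpha^2)\ell^\top+2\alpha\ell^\perp}{1-\alpha^2}+K\ell\right)\right]
\end{equation}
is null. Wherever $\sigma^*\neq0$ and $\Lambda^*=\la\sigma^*\ra$ immerses,
$\Lambda^*$ is a constrained Willmore surface. It induces the same conformal
structure as $\Lambda$, and has a multiplier $q^*$ with the same quadratic
differential as $q$. In particular, $\Lambda^*$ is Willmore if $q=0$.
\end{thm}

We call $\Lambda^*$ the \emph{B\"acklund transform of parameters $\alpha,\ell$}.
The proof needs three short lemmas.

\subsection{Admissible sections}

Put $\beta=1/\bar\alpha$, $m=\bar\ell$ and $P=\{\alpha,-\alpha,\beta,-\beta\}$.
For $a\in P$, in this order, let $\ell_a$ be $\ell,\rho\ell,m,\rho m$. By
\eqref{sym}, $\ell_a$ is null and $d^a$-parallel.

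We consider sections $t(\lambda)$ that are rational in $\lambda$, with poles in
$P\cup\{0,\infty\}$ and coefficients smooth on $M$. Write $\partial=d^\lambda_z$
and $\db=d^\lambda_{\zb}$. These operators commute, by flatness. Put
\[
t^\rho(\lambda)=\rho\,t(-\lambda),\qquad
t^\dagger(\lambda)=\overline{t(1/\bar\lambda)},
\]
and call $t$ \emph{twisted} if $t^\rho=t$ and \emph{real} if $t^\dagger=t$. By
\eqref{sym}, the first involution commutes with $\partial$ and $\db$, and the
second interchanges them.

Say that $t$ is \emph{admissible at $a\in P$} if, for some scalar $c$ independent
of $\lambda$,
\begin{equation}\label{adm}
t(\lambda)=\frac{c\,\ell_a}{\lambda-a}+h(\lambda),\qquad
h\text{ holomorphic at }a,\qquad (h(a),\ell_a)=0,
\end{equation}
and \emph{admissible} if this holds at all four points. Both involutions preserve
admissibility. Let $E$ be the space of admissible sections that are finite at $0$
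and $\infty$. These definitions also make sense over a single point of $M$.

\begin{lem}\label{poles}
\begin{enumerate}
\item[(i)] If $t,t'$ are admissible, then $(t,t')$ is a Laurent polynomial in
$\lambda$. If $t,t'\in E$, it is independent of $\lambda$.
\item[(ii)] If $t$ is admissible, so are $\partial t$ and $\db t$.
\item[(iii)] If $G(\lambda)$ is orthogonal and holomorphic near $a$, then $t$
satisfies \eqref{adm} if and only if $Gt$ satisfies it with $G(a)\ell_a$ in place
of $\ell_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{adm} and the nullity of $\ell_a$, the function $(t,t')$ has no pole
at $a$. Apply Liouville's theorem.

(ii) Write $d^\lambda=d^a+(\lambda-a)B(\lambda)$, with $B$ skew-symmetric and
holomorphic at $a$. Then
$d^\lambda t=dc\,\ell_a/(\lambda-a)+cB\ell_a+d^\lambda h$. Here
$(B\ell_a,\ell_a)=0$ and $(d^ah(a),\ell_a)=d(h(a),\ell_a)=0$.

(iii) The constant term of $Gt$ at $a$ is $cG'(a)\ell_a+G(a)h(a)$. Both summands
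are orthogonal to $G(a)\ell_a$. For the converse, use $G^{-1}$.
\end{proof}

\subsection{Baker sections}

A \emph{Baker section} is a twisted admissible section $s$ satisfying
\[
(\mathrm B_0)\quad s\text{ is finite at }0,\ s(0)\in\Lambda^{0,1};
\qquad
(\mathrm B_\infty)\quad s\text{ is finite at }\infty,\ s(\infty)\in\Lambda^{1,0}.
\]
To find them, set $u=(\sigma,\ell)$, $\hat u=(\sigma,m)$ and
\[
e(\lambda)=\frac{(\lambda^2+\alpha^2)\ell^\top+2\alpha\lambda\,\ell^\perp}
{\lambda^2-\alpha^2}+K\ell,\qquad
\hat e(\lambda)=\frac{(\lambda^2+\beta^2)m^\top+2\beta\lambda\,m^\perp}
{\lambda^2-\beta^2}+Km .
\]
Inspection shows that $\Omega=(e(\beta),m)=-(\hat e(\alpha),\ell)$ and
$\hat e=-e^\dagger$.

\begin{lem}\label{formula}
Over each point of $M$, the Baker sections are the sums
$c_0\sigma+c_1e+c_2\hat e$ with
\begin{equation}\label{skew}
\begin{pmatrix}0&u&\hat u\\-u&0&\Omega\\-\hat u&-\Omega&0\end{pmatrix}
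\begin{pmatrix}c_0\\c_1\\c_2\end{pmatrix}=0 .
\end{equation}
In particular,
\begin{equation}\label{baker}
\Omega\,\sigma-\hat u\,e+u\,\hat e
\end{equation}
is a real Baker section, whose value at $\lambda=1$ is $\sigma^*$. Wherever the
Baker sections form a space of dimension less than $3$, it is non-zero and spans
that space.
\end{lem}

\begin{proof}
The section $e$ is twisted and has residue $\alpha\ell$ at $\alpha$. It is
admissible there, because $(\ell^\perp,\ell^\perp)=-(\ell^\top,\ell^\top)$ gives
\[
(e(\lambda),\ell)=(\ell^\top,\ell^\top)\,\frac{\lambda-\alpha}{\lambda+\alpha}.
\]
The same holds for $\hat e$ at $\beta$. Subtracting principal parts, we see that
a Baker section has the form $s=y+c_1e+c_2\hat e$, with $y\in V$ independent of
$\lambda$. With $x=c_1\ell^\top+c_2m^\top$, such a sum has
\[
s(0)=y+(K-1)x,\qquad s(\infty)=y+(K+1)x .
\]
Conditions $(\mathrm B_0)$ and $(\mathrm B_\infty)$ force $2x=s(\infty)-s(0)$ to
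lie in $\Lambda^{1,0}+\Lambda^{0,1}=V\cap\sigma^\perp$. On this space, $K-1$ takes
values in $\Lambda^{0,1}$ and $K+1$ takes values in $\Lambda^{1,0}$. So the two
conditions together say that $(x,\sigma)=0$, which is the first row of
\eqref{skew}, and that $y=c_0\sigma$.

Admissibility at $\alpha$ now reads $c_0u+c_2(\hat e(\alpha),\ell)=0$, and at
$\beta$ it reads $c_0\hat u+c_1(e(\beta),m)=0$. These are the other two rows.
Admissibility at $-\alpha$ and $-\beta$ follows by twisting.

Finally, $(\Omega,-\hat u,u)$ solves \eqref{skew}, and spans the solutions unless
the matrix vanishes. The section \eqref{baker} is real since $\Omega$ is real,
$\hat u=\bar u$ and $\hat e=-e^\dagger$.
\end{proof}

\begin{lem}\label{ends}
Let $t$ be twisted and satisfy $(\mathrm B_0)$. Then $\db t$ satisfies
$(\mathrm B_0)$, and $\partial t$ is finite at $0$, with
$(\partial t)(0)\equiv\cD_z(t(0))\bmod\Lambda^{0,1}$. The same holds at $\infty$,
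with the types $(1,0)$ and $(0,1)$ interchanged.
\end{lem}

\begin{proof}
Expand $t=t_0+\lambda t_1+\lambda^2t_2+\cdots$, with $t_0\in\Lambda^{0,1}$ and
$t_1\in V^\perp$. By \eqref{basic},
$(\db t)(0)=(\cD_{\zb}-q_{\zb})t_0\in\Lambda^{0,1}$. Also
$q_zt_0=q_zt_1=\cN_zt_0=0$, so
$\partial t=\cD_zt_0+\cN_zt_1+q_zt_2+O(\lambda)$. The terms $\cN_zt_1$ and
$q_zt_2$ lie in $\Lambda^{0,1}$.
\end{proof}

\subsection{Proof of the theorem}

Any Baker section $s$ has $(s,s)=(s(0),s(0))=0$, by Lemma \ref{poles}(i). So
$\sigma^*$ is null. The rest of Theorem \ref{main} is the next proposition,
applied to \eqref{baker}.

\begin{prop}\label{key}
Let $s$ be a real Baker section such that $f=s(1)$ is nowhere zero and
$\la f\ra$ immerses. Then:
\begin{enumerate}
\item[(a)] over each point, $E=\{\gamma(\lambda)y:y\in\C^{n+2}\}$ for a unique
gauge $\gamma$ with $\gamma(1)=1$, and $\gamma(\lambda)$ is orthogonal for all
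$\lambda\in\PP^1\setminus P$;
\item[(b)] $\sigma^*$ is nowhere zero and $\la f\ra=\Lambda^*$;
\item[(c)] $\Lambda^*$ is conformal and constrained Willmore, with family
$\hat d^\lambda=\gamma^{-1}\circ d^\lambda\circ\gamma$, multiplier given by
$q^*_z=\gamma(0)^{-1}q_z\gamma(0)$, and quadratic differential $\theta\,dz^2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{poles}(ii) and \ref{ends}, the four sections
\begin{equation}\label{frame}
s,\qquad \partial s,\qquad \db s,\qquad \partial\db s=\db\partial s
\end{equation}
are twisted elements of $E$, and $\db s$ satisfies $(\mathrm B_0)$. Their values
at $\lambda=1$ are $f,f_z,f_{\zb},f_{z\zb}$, and their inner products do not
depend on $\lambda$. Evaluating at $0$ gives $(f_{\zb},f_{\zb})=0$. So $\la f\ra$
is a conformal immersion, and $(s,\partial\db s)=-(f_z,f_{\zb})\neq0$.

(a) Work over one point. Elements of $E$ are the sums
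$y+\sum_{a\in P}c_a\ell_a/(\lambda-a)$ subject to four linear equations, so
$\dim E\geq n+2$. Suppose $t\in E$ vanishes at some $\lambda\in\PP^1\setminus P$.
By Lemma \ref{poles}(i), $t$ is then orthogonal to all of $E$, in particular to
$s$, $\partial\db s$ and $t^\dagger$. For $\mu\in S^1$, the real vectors $s(\mu)$
and $(\partial\db s)(\mu)$ span a Lorentzian plane, whose orthogonal complement in
$\R^{n+1,1}$ is positive definite. The vector $t(\mu)$ lies in the
complexification of that complement and is orthogonal to
$t^\dagger(\mu)=\overline{t(\mu)}$. So $t$ vanishes on $S^1$, and $t=0$.

Hence $\dim E=n+2$, and evaluation at any $\lambda\notin P$ is an isometry of $E$
onto $\C^{n+2}$. Let $\gamma(\lambda)y$ be the element of $E$ with value $y$ at
$1$. It depends smoothly on the point of $M$, because the four equations have
constant rank.

(b) Evaluation at $0$ embeds the Baker sections over a point in the plane
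$\Lambda^{0,1}$. By Lemma \ref{formula}, $s$ is a multiple of \eqref{baker}.

(c) Since $E$ is stable under both involutions,
\begin{equation}\label{gammasym}
\overline{\gamma(1/\bar\lambda)}=\gamma(\lambda),\qquad
\rho\,\gamma(-\lambda)=\gamma(\lambda)\rho^*,
\end{equation}
with $\rho^*$ independent of $\lambda$. At $\lambda=0$ this says that $\rho^*$ is
reflection across $\gamma(0)^{-1}V$. The sections \eqref{frame} are $\gamma$
applied to $f,f_z,f_{\zb},f_{z\zb}$. Their values at $0$ lie in $V$, and those of
$s$ and $\db s$ lie in $\Lambda^{0,1}$. Comparing ranks, we find that
$\gamma(0)^{-1}V$ is the central sphere congruence $V^*$ of $\Lambda^*$, and that
$\gamma(0)^{-1}\Lambda^{0,1}=(\Lambda^*)^{0,1}$.

The connections $\hat d^\lambda$ are flat and metric, and by \eqref{gammasym}
they satisfy \eqref{sym} with $\rho^*$ in place of $\rho$. For sections $y,y'$
independent of $\lambda$,
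\[
(\hat d^\lambda y,y')=(d^\lambda(\gamma y),\gamma y')
\]
is a Laurent polynomial, by Lemma \ref{poles}. As $\gamma$ is holomorphic and
invertible at $0$, the operator $\hat d^\lambda_{\zb}$ is finite there, while
$\hat d^\lambda_z=\lambda^{-2}q^*_z+O(\lambda^{-1})$, with
$q^*_z=\gamma(0)^{-1}q_z\gamma(0)\in\wedge^2(\Lambda^*)^{0,1}$. Reality gives the
corresponding behaviour at $\infty$. So Lemma \ref{recognize} applies to
$\Lambda^*$. Finally, Lemma \ref{ends} and \eqref{theta} give
\[
q^*_zf_z=\gamma(0)^{-1}q_z(\partial s)(0)=\gamma(0)^{-1}\theta\,s(0)=\theta f.
\qedhere
\]
\end{proof}

\subsection{Closed formula vs.\ dressing by simple factors}

We recall the definition in \cite[\S6.6]{Q}. For a null line bundle $F$ that is
nowhere orthogonal to $\rho F$, let $p^{\pm}_{a,F}(\lambda)$ act by
$\pm(\lambda-a)/(\lambda+a)$ on $F$, by the reciprocal on $\rho F$, and trivially
on $(F\oplus\rho F)^\perp$. Assuming that both factors are defined, set
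\[
r=p^-_{\alpha,\tilde F}\;p^+_{\beta,\la m\ra},\qquad
\tilde F=p^+_{\beta,\la m\ra}(\alpha)\la\ell\ra .
\]
The transform of \cite{Q} is
$r(1)^{-1}\bigl(r(0)\Lambda^{0,1}\cap r(\infty)\Lambda^{1,0}\bigr)$, and the
multiplier asserted for it has $(1,0)$-part
$\operatorname{Ad}_{r(1)^{-1}r(0)}q^{1,0}$. The next result shows that Theorem
\ref{main} contains the theorem of \cite{Q}.

\begin{prop}\label{compare}
Suppose that $r$ is defined. Then $\sigma^*$ is nowhere zero and spans the
transform of \cite{Q}, and Proposition \ref{key}(a) holds with
$\gamma=r^{-1}r(1)$.
\end{prop}

\begin{proof}
Decomposing $t$ into eigenspaces shows that $p^\pm_{a,F}t$ is holomorphic at $a$
exactly when $t$ satisfies \eqref{adm} for a generator of $F$. Each factor of $r$
is holomorphic and orthogonal at the poles of the other. So $rt$ is holomorphic
at $\beta$ if and only if $t$ is admissible there. By Lemma \ref{poles}(iii), the
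same is true at $\alpha$. As $\rho\,r(\lambda)\rho=r(-\lambda)$, it is true at
$-\alpha$ and $-\beta$ too. Hence $E=\{r^{-1}y:y\in\C^{n+2}\}$.

If $t\in E$ and $t(0)\in V$, then $t-t^\rho$ vanishes at $0$, so $t$ is twisted.
The Baker sections are therefore the $r^{-1}y$ with
$y\in r(0)\Lambda^{0,1}\cap r(\infty)\Lambda^{1,0}$. This space has dimension at
most $2$, and Lemma \ref{formula} finishes the proof.
\end{proof}

\begin{rem}\label{complex}
There is also a \emph{complexified} statement in \cite{Q}. Its data are isotropic
planes $\Lambda^{1,0},\Lambda^{0,1}$ in a non-degenerate rank $4$ bundle $V$,
meeting in a line $\la\sigma\ra$. They satisfy $\sigma_{\zb}\in\Lambda^{0,1}$,
$\cN_z\Lambda^{0,1}=0$, $q_z\in\wedge^2\Lambda^{0,1}$ and the same conditions with
the types interchanged, and $d^\lambda$ is flat. The pair $\beta,m$ is independent
of $\alpha,\ell$, and $r$ is assumed to be defined. The claim is that
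$\gamma(\infty)^{-1}\Lambda^{1,0}$, $\gamma(0)^{-1}\Lambda^{0,1}$ and
$V^*=\gamma(0)^{-1}V$ are again such data, for $\gamma=r^{-1}r(1)$.

Our proof covers this. In $K$, replace $\sigma_z,\sigma_{\zb}$ by any sections
completing $\sigma$ to frames of the two planes, and put $\Omega=(e(\beta),m)$.
The three lemmas hold, apart from the statement on reality. By Proposition
\ref{compare}, the new planes meet in $\la s(1)\ra$, for $s$ as in \eqref{baker}.
The argument for (c), made at both $0$ and $\infty$, shows that $\hat d^\lambda$
is the family \eqref{family} of $V^*$ and $q^*$. If $t\in E$ satisfies
$(\mathrm B_0)$, then $\partial t$ is a twisted element of $E$, so
$t(1)_z\in V^*$. Also, $\db s\in E$ satisfies $(\mathrm B_0)$. These facts and
their analogues at $\infty$ are the remaining conditions.
\end{rem}

\section{B\"acklund transformation vs.\ spectral deformation}

The Baker section contains the whole spectral deformation of the transform, and
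this explains the permutability of the two constructions.

\begin{thm}\label{permute}
Suppose that $\Lambda^*$ immerses. Let $\mu\in S^1$ and $\Lambda_\mu=\Phi\Lambda$.
The B\"acklund transform of $\Lambda_\mu$ of parameters $\alpha/\mu,\Phi\ell$ is
the spectral deformation of $\Lambda^*$ of parameter $\mu$, with the same
multiplier.
\end{thm}

\begin{proof}
Let $s$ be \eqref{baker}. The real gauge $\Phi\gamma(\mu)$ takes $\hat d^\mu$ to
$d$, so $(\Lambda^*)_\mu$ is spanned by $\Phi\gamma(\mu)\sigma^*=\Phi s(\mu)$. On
the other hand, by Corollary \ref{spectral}, $\lambda\mapsto\Phi s(\lambda\mu)$ is
a real Baker section of $\Lambda_\mu$ for the parameters $\alpha/\mu,\Phi\ell$.
Apply Proposition \ref{key}(b). Both multipliers have quadratic differential
$\mu^{-2}\theta\,dz^2$.
\end{proof}

In the setting of Remark \ref{complex}, one may take any $\mu\in\C\setminus P$
other than $0$, with $\Phi$ complex. Indeed,
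$t(\lambda)\mapsto\Phi t(\lambda\mu)$ still identifies the two spaces $E$ and
preserves $(\mathrm B_0)$ and $(\mathrm B_\infty)$. So both orders of construction
give the image of the transformed data under $\Phi\gamma(\mu)$.

\section{Constrained Willmore surfaces with a conserved quantity}

A \emph{conserved quantity} is a real twisted section
$p=\lambda^{-1}p_{-1}+p_0+\lambda p_1$ with $d^\lambda p=0$ and $p(1)\neq0$. The
orthogonality condition under which it survives B\"acklund transformation is
precisely admissibility.

\begin{thm}\label{conserved}
Let $p$ be a conserved quantity of $\Lambda$.
\begin{enumerate}
\item[(i)] If $\mu\in S^1$ and $p(\mu)\neq0$, then $\Phi p(\lambda\mu)$ is a
conserved quantity of $\Lambda_\mu$.
\item[(ii)] If $(p(\alpha),\ell)=0$ and $\Lambda^*$ immerses, then
$p^*=\gamma^{-1}p$ is a conserved quantity of $\Lambda^*$, with $p^*(1)=p(1)$ and
$(p^*,p^*)=(p,p)$.
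\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Corollary \ref{spectral}. In (ii), $p$ is admissible at
$\alpha$ by hypothesis, and at the other three points by symmetry. So
$(p^*,y)=(p,\gamma y)$ is a Laurent polynomial for every $y$, with at most simple
poles at $0$ and $\infty$. By \eqref{gammasym}, $p^*$ is real and twisted. The
rest holds because $\gamma$ is orthogonal, $\gamma(1)=1$ and
$\hat d^\lambda=\gamma^{-1}\circ d^\lambda\circ\gamma$.
\end{proof}

Now let $n=3$. A non-zero $v_\infty\in\R^{4,1}$ defines the space-form
$\{v:(v,v)=0,\ (v,v_\infty)=-1\}$. In it, the mean curvature of $\Lambda$
satisfies $H^2=(v_\infty^\perp,v_\infty^\perp)$, and $H$ is constant if and only
if $\Lambda$ has a multiplier and a conserved quantity with $p(1)=v_\infty$; see
\cite{QS}.

\begin{cor}
Under the hypotheses of Theorem \ref{conserved}, both transformations take CMC
surfaces to CMC surfaces. B\"acklund transformation preserves the space-form and
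$|H|$.
\end{cor}

\begin{proof}
Only the claim on $|H|$ remains. Write $p_1=c\nu$, for a real unit section $\nu$
of $V^\perp$. Then $|H|=2|\operatorname{Re}c|$, and $c^2$ is the coefficient of
$\lambda^2$ in $(p,p)=(p^*,p^*)$.
\end{proof}

\section{The special case of surfaces in $4$-space}\label{four}

We show that Darboux transforms are B\"acklund transforms with $\alpha^2$ real,
by writing down their Baker sections.

\subsection{The quaternionic setting}

We use the following description \cite{BFLPP,BQ}, with the signs of \cite{Q}. Let
$j$ be the quaternionic structure on $\C^4$, and give $\C^6=\wedge^2\C^4$ the real
structure $\wedge^2j$. Null lines are the lines $\wedge^2W$, for planes
$W\subset\C^4$. Thus $\Lambda=\wedge^2L$ with $jL=L$. Its derivative is
$\delta=d|_L\bmod L$. The mean curvature sphere is a $j$-commuting complex
structure $S$ with $SL=L$ and $*\delta=S\delta=\delta S$, where $*$ is $-i$ on
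$(1,0)$-forms and $i$ on $(0,1)$-forms. Let $S_\pm$ be its $\pm i$-eigenbundles
and $L_\pm=L\cap S_\pm$. Then
\[
V=S_+\wedge S_-,\qquad V^\perp=\wedge^2S_+\oplus\wedge^2S_-,\qquad
\Lambda^{0,1}=L_-\wedge S_+ .
\]
Under $\mathfrak{o}(\C^6)\cong\mathfrak{sl}(\C^4)$, we have $\cD S=0$,
$\cN=A+Q$ and $dS=2({*Q}-{*A})$. The forms $A,Q,q$ commute with $j$ and satisfy
\[
*A=SA=-AS,\qquad *Q=-SQ=QS,\qquad *q=Sq=qS .
\]
Moreover, $A$ and $q$ have image in $L$, while $Q$ and $q$ vanish on $L$.

Let $\tau(\lambda)$ act by $\lambda^{-1},1,\lambda$ on
$\wedge^2S_+,V,\wedge^2S_-$. It is induced by $\lambda^{\mp1/2}$ on $S_\pm$, and
satisfies $\tau(-\lambda)=\rho\tau(\lambda)$ and
$\overline{\tau(1/\bar\lambda)}=\tau(\lambda)$. The forms $A^{1,0},Q^{0,1}$ take
values in $\operatorname{Hom}(S_+,S_-)$, and $A^{0,1},Q^{1,0}$ take values in
$\operatorname{Hom}(S_-,S_+)$. Hence, with $\omega=Q+q$,
\begin{equation}\label{untwist}
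\tau(\lambda)\circ d^\lambda\circ\tau(\lambda)^{-1}
=d+(\lambda^{-2}-1)\omega^{1,0}+(\lambda^2-1)\omega^{0,1}.
\end{equation}

\subsection{B\"acklund transformation vs.\ Darboux transformation}

Let $\kappa\in\R\setminus\{0\}$, and let $T$ be an invertible $j$-commuting
solution of
\begin{equation}\label{riccati}
dT=2\kappa\,T(*\omega)T-2*\!(A+q)+4\kappa\,qT,\qquad (T-S)^2=\kappa^{-1}-1 .
\end{equation}
The \emph{Darboux transform} of parameters $\kappa,T$ is $T^{-1}L$; see
\cite{BFLPP} for $q=0$ and \cite[\S9.3]{Q} in general. For $0<\kappa\leq1$, the
definition in \cite{Q} takes $T-S$ to be a real scalar, and then $T^{-1}L=L$.

So let $\kappa\notin[0,1]$. (The range in \cite{Q} is $\kappa>1$; negative
$\kappa$ corresponds to real $\alpha$.) Choose $\xi\in i\R$ with
$\xi^2=\kappa^{-1}-1$, and put
\[
X=T-S,\qquad W=\ker(X-\xi),\qquad \alpha^2=\frac{\xi+i}{\xi-i}.
\]
Then $\C^4=W\oplus jW$, with $X=-\xi$ on $jW$. The map $\xi\mapsto\alpha^2$ is a
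bijection of $i\R\setminus\{0,\pm i\}$ onto $\R\setminus\{0,\pm1\}$.

\begin{thm}\label{darboux}
The Darboux transform $T^{-1}L$ is the B\"acklund transform of parameters
$\alpha,\ell$, where $\la\ell\ra=\tau(\alpha)^{-1}\wedge^2W$. It is constrained
Willmore with multiplier $T^{-1}qT$. Conversely, every immersed B\"acklund
transform with $\alpha^2$ real and $\tau(\alpha)\la\ell\ra$ nowhere real is a
Darboux transform.
\end{thm}

The proof rests on two observations. In both, $W$ is any bundle of planes with
$\C^4=W\oplus jW$, the map $X$ acts by $\xi$ on $W$ and by $-\xi$ on $jW$, and
$T=S+X$ need not be invertible.

\begin{lem}\label{ric}
$T$ solves \eqref{riccati} if and only if $\tau(\alpha)^{-1}\wedge^2W$ is
$d^\alpha$-parallel.
\end{lem}

\begin{proof}
We have $*\omega=\omega S$ and $S(*\omega)=\omega-2q$, whence
\[
T(*\omega)T+2qT=X(*\omega)X+[\omega,X]+*\omega .
\]
As $\kappa(1+\xi^2)=1$, the differential equation in \eqref{riccati} becomes
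\[
dX=2\kappa\bigl(X(*\omega)X+[\omega,X]-\xi^2*\!\omega\bigr).
\]
Both sides commute with $j$, so it suffices to test this on $\psi\in\Gamma(W)$.
The left side gives $-(X-\xi)d\psi$, and the right side gives
$2\kappa(X-\xi)(\xi*\!\omega-\omega)\psi$. So the equation says that $W$ is
parallel for $d+2\kappa(\xi*\!\omega-\omega)$. This connection is \eqref{untwist}
at $\lambda=\alpha$, because $2\kappa(\pm i\xi-1)=\alpha^{\pm2}-1$.
\end{proof}

Let $C(\lambda)$ act by $c,1,c^{-1}$ on $\wedge^2W,\ W\wedge jW,\ \wedge^2jW$,
where $c=(1-\alpha^2\lambda^2)/(\lambda^2-\alpha^2)$.

\begin{lem}\label{spinor}
If $T\psi\in L_+$, then
$t_\psi(\lambda)=\tau(\lambda)^{-1}C(\lambda)(\psi\wedge j\psi)$ is a real Baker
section for $\la\ell\ra=\tau(\alpha)^{-1}\wedge^2W$. It has
$t_\psi(1)=\psi\wedge j\psi$ and $t_\psi(0)\in S_+\wedge jT\psi$.
\end{lem}

\begin{proof}
The section $t_\psi$ is twisted since $C$ is even, and real since
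$\overline{c(1/\bar\lambda)}=c(\lambda)^{-1}$. At $\alpha$, the $\wedge^2W$
component of $C(\psi\wedge j\psi)$ has at most a simple pole, and the $\wedge^2jW$
component vanishes. By Lemma \ref{poles}(iii), $t_\psi$ is admissible at $\alpha$,
hence at all of $P$ by symmetry.

The map $i-X$ has eigenvalues $i-\xi$ on $W$ and $i+\xi$ on $jW$. Their ratio is
$-\alpha^{-2}=c(0)$, so $C(0)$ is a non-zero multiple of $\wedge^2(i-X)$. Now
$i-X=(S+i)-T$, and $S+i$ has image $S_+$. Therefore $(i-X)\psi\in S_+$ and
$(i-X)j\psi\equiv-jT\psi\bmod S_+$, which gives
\[
C(0)(\psi\wedge j\psi)\in\wedge^2S_+ + S_+\wedge jT\psi .
\]
As $C$ is even, the $\wedge^2S_-$ component of $C(\psi\wedge j\psi)$ is
$O(\lambda^2)$. Applying $\tau^{-1}$, we find that $t_\psi$ is finite at $0$, with
value in $S_+\wedge jT\psi\subset\Lambda^{0,1}$. Condition $(\mathrm B_\infty)$
follows by reality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{darboux}]
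By \eqref{riccati},
\[
d(T^{-1})=-2\kappa*\!\omega+2T^{-1}\bigl(*(A+q)\bigr)T^{-1}-4\kappa T^{-1}q,
\]
which maps $L$ into $T^{-1}L$. So $T^{-1}L$ has derivative $T^{-1}\delta T$, and
it immerses. Choose $\psi$ with $T\psi$ spanning $L_+$, so that $\psi,j\psi$ span
$T^{-1}L$. By Lemmas \ref{ric} and \ref{spinor}, Proposition \ref{key} applies to
$t_\psi$, and gives $\Lambda^*=\wedge^2T^{-1}L$. The multiplier $q$ is determined
from $\delta$ and $\theta$ by the relations $q_z\delta_{\zb}=0$ and
$q_z\delta_z=\theta$ on $L_-=\ker\delta_{\zb}$. The same is true of $q^*$, with
the same $\theta$, so $q^*=T^{-1}qT$.

Conversely, given $\alpha,\ell$, define $\xi$ and $\kappa$ from $\alpha^2$, and $W$
by $\wedge^2W=\tau(\alpha)\la\ell\ra$. As this line is not real, the $j$-stable
space $W\cap jW$ is zero. By Lemma \ref{ric}, $T=S+X$ solves \eqref{riccati}. If
$T\psi=0$ at some point, then $t_\psi\in E$ vanishes at $0$. By Proposition
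\ref{key}(a), $\psi\wedge j\psi=t_\psi(1)=0$, so $\psi=0$. Thus $T$ is invertible,
and the first part applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} C. Athorne and J. J. C. Nimmo, \emph{On the Moutard transformation
for integrable partial differential equations}, Inverse Problems \textbf{7}
(1991), 809--826.

\bibitem{Bl} W. Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie III},
Springer, 1929.

\bibitem{BoPP} C. Bohle, G. P. Peters and U. Pinkall, \emph{Constrained Willmore
surfaces}, Calc. Var. Partial Differential Equations \textbf{32} (2008),
263--277.

\bibitem{BC} F. E. Burstall and D. M. J. Calderbank, \emph{Conformal submanifold
geometry I--III}, arXiv:1006.5700.

\bibitem{BFLPP} F. E. Burstall, D. Ferus, K. Leschke, F. Pedit and U. Pinkall,
\emph{Conformal geometry of surfaces in $S^4$ and quaternions}, Lecture Notes in
Math. 1772, Springer, 2002.

\bibitem{BuPP} F. E. Burstall, F. Pedit and U. Pinkall, \emph{Schwarzian
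derivatives and flows of surfaces}, Contemp. Math. \textbf{308} (2002), 39--61.

\bibitem{BQ} F. E. Burstall and \'A. C. Quintino, \emph{Dressing transformations
of constrained Willmore surfaces}, Comm. Anal. Geom. \textbf{22} (2014),
469--518; arXiv:1307.2077.

\bibitem{Kr} I. M. Krichever, \emph{Methods of algebraic geometry in the theory
of non-linear equations}, Russian Math. Surveys \textbf{32}:6 (1977), 185--213.

\bibitem{Le} K. Leschke, \emph{Harmonic map methods for Willmore surfaces},
arXiv:1003.3371.

\bibitem{Q} \'A. C. Quintino, \emph{Constrained Willmore surfaces: symmetries of
a M\"obius invariant integrable system}, based on the author's PhD thesis,
arXiv:0912.5402 (2009).

\bibitem{Qb} \'A. C. Quintino, \emph{Constrained Willmore surfaces: symmetries of
a M\"obius invariant integrable system}, London Math. Soc. Lecture Note Ser. 465,
Cambridge University Press, 2021.

\bibitem{QS} \'A. C. Quintino and S. D. Santos, \emph{Polynomial conserved
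quantities for constrained Willmore surfaces}, arXiv:1507.01253.

\bibitem{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV
type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem{TU} C.-L. Terng and K. Uhlenbeck, \emph{B\"acklund transformations and
loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{Th} G. Thomsen, \emph{Grundlagen der konformen Fl\"achentheorie}, Abh.
Math. Sem. Univ. Hamburg \textbf{3} (1923), 31--56.

\bibitem{U} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical
solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

\bibitem{Wi} T. J. Willmore, \emph{Note on embedded surfaces}, An. \c{S}ti. Univ.
``Al. I. Cuza'' Ia\c{s}i \textbf{11B} (1965), 493--496.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Integration of nonlinear
equations of mathematical physics by the method of inverse scattering. II},
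Funct. Anal. Appl. \textbf{13} (1979), 166--174.

\end{thebibliography}

\end{document}
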